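# Classification and completeness of the direct linearising transform: the lattice AKP, BKP and CKP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure relation behind the direct linearising transform of Fu and Nijhoff is solved in general, and the scalar three-dimensional schemes are classified together with their linear reductions. There are exactly three types. For rational operators they are the lattice AKP, BKP and CKP schemes in composite lattice directions. The transform is then shown to be complete: every nowhere vanishing solution of the lattice AKP or BKP equation on $\mathbb Z^d$ is a single transform of the trivial solution, with no assumption on its growth. For the lattice CKP equation the image of the transform is determined exactly. As an application, each of these solutions coincides on any finite set with a soliton solution.

**Keywords:** direct linearising transform, closure relation, classification, discrete KP-type equations, moment problem, soliton

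## 1 Introduction

Many integrable lattice equations in one or two dimensions are reductions of a few three-dimensional (3D) ones. Let $\tau$ be a function on $\mathbb Z^d$, $d\ge3$, and let subscripts on $\tau$ denote unit shifts. The lattice AKP [Hir81, Miw82], BKP [Miw82] and CKP [Kas96, Sch03] equations are

$$(p_i-p_j)\tau_{ij}\tau_l+(p_j-p_l)\tau_{jl}\tau_i+(p_l-p_i)\tau_{il}\tau_j=0,\tag{1.1}$$

$$(p_i-p_j)(p_j-p_l)(p_l-p_i)\tau\tau_{ijl}+\sum_{\rm cyclic}(p_i+p_j)(p_i+p_l)(p_j-p_l)\tau_i\tau_{jl}=0,\tag{1.2}$$

$$(\hat\tau\hat\tau_{ijl}+\hat\tau_i\hat\tau_{jl}-\hat\tau_j\hat\tau_{il}-\hat\tau_l\hat\tau_{ij})^2=4(\hat\tau_{ij}\hat\tau_{il}-\hat\tau_i\hat\tau_{ijl})(\hat\tau_j\hat\tau_l-\hat\tau\hat\tau_{jl}),\tag{1.3}$$

imposed for all distinct $i,j,l$. Here $\hat\tau=\tau\prod_{i<j}q_{ij}^{2n_in_j}$ and $q_{ij}=(p_i-p_j)/(p_i+p_j)$. The parameters $p_i$ are distinct in (1.1), and the $2d$ numbers $\pm p_i$ are distinct in (1.2) and (1.3).

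Fu and Nijhoff [FN17] derived all three equations from one *direct linearising transform* (DLT). Its input is a family of operators subject to a closure relation, together with a measure $\zeta$ in two spectral variables. The operators determine a Cauchy kernel $\Omega$ and a plane wave factor $E^n$. In their three cases $E^n=\rho_n(k)/\rho_n(-k')$, with the following data.

| | $\rho_n(k)$ | $\Omega(k,k')$ | measure |
|---|---|---|---|
| AKP | $\prod_i(p_i+k)^{n_i}$ | $\frac1{k+k'}$ | arbitrary |
| BKP | $\prod_i\big(\frac{p_i+k}{p_i-k}\big)^{n_i}$ | $\frac12\frac{k-k'}{k+k'}$ | antisymmetric |
| CKP | $\prod_i\big(\frac{p_i+k}{p_i-k}\big)^{n_i}$ | $\frac1{k+k'}$ | symmetric |

Measures with finitely many atoms give the soliton determinants

$$\det(\mathbf I+\mathbf A\mathbf M),\qquad M_{ba}=(E^n\Omega)(k_a,k'_b).\tag{1.4}$$

We use two known facts about them ([FN17, §6], see also [Miw82, TH96]). In the AKP case, (1.4) solves (1.1) for every $\mathbf A$. In the BKP case, with $k'_a=k_a$ and $\mathbf A$ antisymmetric, (1.4) is the square of a polynomial in $\mathbf A$ with constant term 1, and this polynomial solves (1.2).

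The results of [FN17] give particular solutions of the closure relation and a class of solutions of each equation. The classification of the 3D equations within the framework is posed there as an open problem, and the size of the solution class is not determined. Later work has added dimensional reductions [FN17b], elliptic solutions [SZN, SF26] and $\bar\partial$ formulations [SKZZ26]. To our knowledge it settles neither question.

The closest earlier results are of two kinds. Equations on a prescribed stencil have been classified by multi-dimensional consistency [TW08, ABS12]; we prescribe no stencil. Solutions on the unit hypercube have been represented by minors of a matrix [KP14, BS15, Lea19], and Leaf [Lea19] found which solutions of (1.3) extend to the hexahedron recurrence of [KP16]. We work on the whole lattice, with the seed and the kernel fixed in advance.

We prove the following.

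1. Every solution of the closure relation is linearisable or comes from a Cauchy kernel on an algebraic curve (Theorem 2.1).
2. A scalar scheme with a linear condition on its measure is of type A, B or C. For rational operators these are the three rows of the table, in composite directions (Theorem 2.2). This solves the classification problem of [FN17] for scalar rational schemes with linear reductions.
3. One DLT of the trivial solution yields every nowhere vanishing solution of (1.1) and (1.2), up to a constant factor. For (1.3) it yields exactly those which admit consistent face variables (Theorems 3.1, 4.1 and 5.1).

Section 2 contains the classification and the tools for the inverse problem. Sections 3, 4 and 5 treat the three equations in turn, and Section 6 concerns solitons.

## 2 A general framework: Classification of schemes

### 2.1 Schemes and determinants

Let $k$ and $k'$ range over two connected Riemann surfaces, with fields of meromorphic functions $\mathcal F$ and $\mathcal F'$. A kernel is *degenerate* if it belongs to $\mathcal R=\mathcal F\otimes\mathcal F'$, that is, if it is a finite sum $\sum f_a(k)g_a(k')$.

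We replace the operators $\mathfrak L,{}^t\mathfrak L,\mathfrak O$ of [FN17] by their symbols, so that $g({}^t\mathbf\Lambda)\cdot\mathbf O\cdot f(\mathbf\Lambda)$ becomes $f(k)g(k')$. A *scheme* is then a family of non-constant functions $L_i\in\mathcal F$, $L'_i\in\mathcal F'$ and kernels $O_i\in\mathcal R$, $1\le i\le d$, obeying the closure relation

$$O_i\,(L_j-L'_j)=O_j\,(L_i-L'_i).\tag{2.1}$$

Its kernel $\Omega=O_i/(L_i-L'_i)$ is independent of $i$. We put

$$E_i=L_i/L'_i,\qquad E^n=\prod_iE_i^{n_i},\qquad G_n=(E^n-1)\Omega .\tag{2.2}$$

Every $G_n$ is degenerate, because $G_{\mathbf e_i}=O_i/L'_i$ and $G_{n+m}=G_n+E^nG_m$.

For a finite atomic measure $\zeta=\sum A_a\delta_{(k_a,k'_a)}$ and a kernel $H$, write $\zeta(H)=\iint H\,\mathrm d\zeta$ and

$$\Delta_\zeta(H)=\det\big(\delta_{ab}+A_aH(k_b,k'_a)\big).$$

For a degenerate kernel, the identity $\det(1+PQ)=\det(1+QP)$ gives

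$$\Delta_\zeta\Big(\sum f_a\otimes g_a\Big)=\det\big(\delta_{ab}+\zeta(f_a\otimes g_b)\big).\tag{2.3}$$

We take (2.3) as the definition when $\zeta$ is an arbitrary linear functional.

The *dependent variables* of the scheme are the ratios $\Delta_\zeta(E^n\Omega)/\Delta_\zeta(\Omega)$ and the quantities

$$U_n(F)=\partial_t\log\Delta_\zeta\big(E^n(\Omega+tF)\big)\big|_{t=0},\qquad F\in\mathcal R .$$

In the notation of [FN17], $U_n(f\otimes g)=(f(\mathbf\Lambda)\cdot\mathbf U\cdot g({}^t\mathbf\Lambda))_{0,0}$. An *equation* of a class of measures is a polynomial relation among finitely many dependent variables which holds throughout the class.

Put $U=U_0$. The same determinant identity gives

$$\Delta_\zeta(\Omega+F)=\Delta_\zeta(\Omega)\,\Delta_U(F),\qquad F\in\mathcal R.\tag{2.4}$$

Since $E^n(\Omega+F)=\Omega+G_n+E^nF$, every dependent variable is a rational function of finitely many values of $U$. Hence **the equations of a class are determined by the polynomial constraints on $U$ at one site.**

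Two schemes are *equivalent* if their data $(E,\Omega)$ are related by the following operations:

- a change of the spectral variables;
- a gauge transform $\Omega\to a(k)b(k')\Omega$, $\zeta\to\zeta/(ab)$;
- a Miura transform $\Omega\to\Omega+F$ with $F\in\mathcal R$.

By (2.4), the last operation is an invertible rational change of $U_n$ at each site. A scheme with $\Omega\in\mathcal R$ is equivalent to one with $\Omega=0$, for which $U_n(F)=\zeta(E^nF)$ is linear in $\zeta$. We call such a scheme *linearisable*.

Expanding the logarithm in the weights of $\zeta$ gives

$$U(F)=\zeta(F)-\tfrac12B_F(\zeta,\zeta)+O(\zeta^3),\tag{2.5}$$

$$B_F(\zeta_1,\zeta_2)=\iint\!\!\iint\big[F(s,v)\Omega(u,t)+F(u,t)\Omega(s,v)\big]\,\mathrm d\zeta_1(s,t)\,\mathrm d\zeta_2(u,v).$$

When $\mathcal F=\mathcal F'$, a kernel, measure or functional has *symmetry* $\epsilon=\pm1$ if the exchange $k\leftrightarrow k'$ multiplies it by $\epsilon$.

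**Lemma 2.1.** *Let $V\subset\mathcal F=\mathcal F'$ be finite-dimensional. As $\zeta$ runs over small measures with atoms in general position, $U|_{V\otimes V}$ covers a neighbourhood of zero among the bilinear forms on $V$. If $\Omega$ has symmetry $\epsilon$ and no pole along $k=k'$, and $\zeta$ is restricted to have symmetry $\epsilon$, then $U$ has symmetry $\epsilon$ and covers a neighbourhood of zero among such forms.*

*Proof.* In the second case, transposing the determinant gives $\Delta_\zeta(\Omega+tF)=\Delta_\zeta(\Omega+\epsilon tF^*)$, where $F^*(k,k')=F(k',k)$. Thus $U$ has symmetry $\epsilon$. The measures $\delta_{(s,t)}$, respectively $\delta_{(s,t)}+\epsilon\delta_{(t,s)}$, at finitely many general points span the forms in question. Now apply the inverse function theorem to (2.5). ∎

### 2.2 General solution of the closure relation

A *Cauchy kernel* of a compact Riemann surface $X$ is a rational function $\omega(x,y)$ on $X\times X$ with a simple pole on the diagonal and all other poles on lines $x=\text{const}$ or $y=\text{const}$. One exists because, for an affine part $X^\circ$ of $X$, the line bundle of the diagonal is globally generated on $X^\circ\times X^\circ$. A rational function with poles only on such lines is regular on some $X^\circ\times X^\circ$, and hence is degenerate.

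That finite rank conditions force an algebraic curve is familiar from Livšic's theory of commuting operators [LKMV95, BV99]. The version needed here has a short direct proof.

**Theorem 2.1.** *For every non-linearisable scheme there are a compact Riemann surface $X$, generators $\lambda_1,\dots,\lambda_d$ of its function field, and non-constant holomorphic maps $x=x(k)$, $y=y(k')$ into $X$ such that*

$$L_i=\lambda_i(x),\qquad L'_i=\lambda_i(y),\qquad \Omega=\omega(x,y)\sum_{\mu=1}^ra_\mu(k)b_\mu(k')+F.\tag{2.6}$$

*Here $\omega$ is any fixed Cauchy kernel of $X$, $a_\mu\in\mathcal F$, $b_\mu\in\mathcal F'$ and $F\in\mathcal R$. Conversely, all such data with non-constant $\lambda_i$ give a scheme through $O_i=(L_i-L'_i)\Omega$.*

*Proof.* Let $K=\mathbb C(L_1,\dots,L_d)$ and $K'=\mathbb C(L'_1,\dots,L'_d)$. Choose bases $\{a_\mu\}$ of $\mathcal F$ over $K$ and $\{b_\nu\}$ of $\mathcal F'$ over $K'$. Their products form a basis of $\mathcal R$ over $K\otimes K'$, and (2.1) holds for each coefficient separately. So $\Omega$ is a finite sum $\sum\Omega_{\mu\nu}a_\mu b_\nu$ with $(L_i-L'_i)\Omega_{\mu\nu}\in K\otimes K'$ for all $i$.

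Take smooth irreducible affine varieties $Y,Y'$ with function fields $K,K'$. Shrink them until $L=(L_i)$ and $L'=(L'_i)$ are injective regular maps to $\mathbb C^d$ and all $(L_i-L'_i)\Omega_{\mu\nu}$ are regular on $Y\times Y'$.

As $\Omega\notin\mathcal R$, some $\Omega_{\mu\nu}$ has a pole along a hypersurface. This hypersurface lies in the set $\{L=L'\}$, which projects injectively to both factors. Hence

$$\dim Y+\dim Y'-1\le\min(\dim Y,\dim Y').$$

Both dimensions are positive, so both equal 1. The two image curves in $\mathbb C^d$ have infinitely many common points, and therefore the same closure. Let $X$ be its smooth complete model and $\lambda_i$ the coordinate functions.

The set $\{L=L'\}$ is now the diagonal, on which $\lambda_1(x)-\lambda_1(y)$ vanishes to first order. So $\Omega_{\mu\nu}$ has at most a simple pole there. If $h_{\mu\nu}$ is the restriction of $\Omega_{\mu\nu}/\omega$ to the diagonal, then $\Omega_{\mu\nu}-h_{\mu\nu}(x)\omega$ is degenerate. This gives (2.6) after relabelling. The converse holds because $(\lambda_i(x)-\lambda_i(y))\omega$ is degenerate. ∎

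After a Miura transform removes $F$, the determinants of (2.6) are those of the kernel $\omega$ with the $r\times r$ matrix-valued measure $a_\mu b_\nu\,\mathrm d\zeta$. The least possible $r$ is thus the number of components. If $r=1$ we gauge $\Omega$ to $\omega$. Only the image of $\zeta$ on $X\times X$ then enters these determinants, and we regard the scheme as one with $\mathcal F=\mathcal F'=\mathbb C(X)$.

### 2.3 Reductions of the measure

We call a non-linearisable scheme *scalar* if it satisfies three conditions:

- $r=1$.
- No automorphism $\alpha\ne\mathrm{id}$ of $X$ makes all the ratios $(\lambda_i\circ\alpha)/\lambda_i$ constant.
- At least four of the $\lambda_i$ are multiplicatively independent modulo constants.

The second condition excludes multi-component schemes in disguise, whose plane wave factors descend to a quotient of $X$ on a sublattice. The third asks for four independent directions, the least number in which the consistency of a 3D equation can be stated. The three rows of the table are scalar for $d\ge4$.

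A linear condition on $\zeta$ which is invariant under lattice translations has the form

$$\zeta(E^nF)=0\qquad\text{for all }n\in\mathbb Z^d,\ F\in\mathcal N.\tag{2.7}$$

A *reduction* is such a condition, with $\mathcal N$ a finite set of rational functions on $X\times X$. We apply it to finite atomic measures whose atoms avoid a fixed, sufficiently large curve. This discards the measures concentrated on special curves, which belong to two-dimensional equations.

Distinct characters of $\mathbb Z^d$ are linearly independent, so (2.7) couples only atoms in one fibre of the map $E=(E_1,\dots,E_d)$. We find these fibres by comparing tangent planes, as in Lie's theory of translation surfaces.

**Lemma 2.2.** *For a scalar scheme, either $E$ is generically injective, or its general fibres are the pairs $\{(x,y),(\iota y,\iota x)\}$, where $\iota$ is an involution of $X$ for which all the products $\lambda_i\cdot(\lambda_i\circ\iota)$ are constant.*

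*Proof.* Four of the divisors of the $\lambda_i$ are linearly independent, and hence so are four of the forms $\mathrm d\log\lambda_i$. The image of

$$\gamma=[\mathrm d\log\lambda_1:\dots:\mathrm d\log\lambda_d]$$

is therefore an irreducible curve lying in no plane. By the trisecant lemma [ACGH85, Ch. III, §1], a general secant of such a curve meets it in two points only.

The image of the differential of $\log E$ at $(x,y)$ is spanned by $\gamma(x)$ and $\gamma(y)$. So $E$ is generically a finite unramified covering of a surface. Let $(x,y)\mapsto(x',y')$ be a local map from one sheet to another. Both points give the same tangent plane, whence $\{\gamma(x'),\gamma(y')\}=\{\gamma(x),\gamma(y)\}$. Since $\gamma$ has finite fibres, there are two cases.

If $x'$ depends only on $x$ and $y'$ only on $y$, then $\lambda_i(x')/\lambda_i(x)=\lambda_i(y')/\lambda_i(y)$ is a constant $c_i$. The map $z_i\mapsto c_iz_i$ preserves the curve $\lambda(X)$ and induces an automorphism of $X$. It must be the identity.

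If $x'$ depends only on $y$ and $y'$ only on $x$, then $\lambda_i(x')\lambda_i(y)=\lambda_i(y')\lambda_i(x)$ is a constant $c_i$. Now $z_i\mapsto c_i/z_i$ induces an involution $\iota$, with $(x',y')=(\iota y,\iota x)$. It is unique, since the product of two such involutions is an automorphism of the first kind. ∎

If $E$ is generically injective, a reduction allows either all measures or only zero. Otherwise we use the variables $k=x$, $k'=\iota y$. The fibres become $\{(s,t),(t,s)\}$, and $\Omega$ has a simple pole on $k'=\iota k$.

On a general fibre, (2.7) is a linear system for two weights. Rank 0 imposes nothing and rank 2 leaves only zero. In rank 1 the allowed measures are the linear combinations of

$$\zeta_{s,t}=\delta_{(s,t)}+\phi(s,t)\,\delta_{(t,s)},\qquad\phi(s,t)\phi(t,s)=1,\tag{2.8}$$

where $\phi=-F/F^*$ for any non-zero $F\in\mathcal N$. Reductions thus depend on an arbitrary rational function of two variables. The next theorem shows that almost all of them give no new equation.

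**Theorem 2.2.** *A scalar scheme, unreduced or with a reduction that allows non-zero measures, is of exactly one of the following types.*

* **(A)** *$U$ obeys no polynomial constraint, so the equations are those of the unreduced scheme.*
* **(B)** *Up to equivalence, the kernel is antisymmetric and the reduction is antisymmetry of the measure. The only constraint on $U$ is antisymmetry.*
* **(C)** *Up to equivalence, the kernel is symmetric and the reduction is symmetry of the measure. The only constraint on $U$ is symmetry.*

*Suppose that $X$ is rational, as it is whenever the $L_i$ are rational functions. Then up to equivalence the kernel is that of the AKP, BKP or CKP row of the table respectively, and each $E_i$ is a product of integer powers of the elementary plane wave factors of that row.*

*Proof.* An unreduced scheme is of type (A) by Lemma 2.1. For the reduction (2.8), put

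$$\chi(t)=\frac{\Omega(t,u)}{\Omega(u,t)}\bigg|_{u=\iota t},\qquad D(s,t,v)=1-\frac{\phi(s,t)\,\chi(t)\,\phi(\iota t,v)}{\phi(s,v)} .$$

*Case 1: $D\not\equiv0$.* Fix a finite-dimensional $V\subset\mathbb C(X)$. Let $\mathcal K\subset V\otimes V$ be the subspace annihilated by all $\zeta_{s,t}$, so that $F(v,s)=-F(s,v)/\phi(s,v)$ for $F\in\mathcal K$. Take a basis $F_1,\dots,F_m$ of $\mathcal K$ and extend it to a basis $F_1,\dots,F_N$ of $V\otimes V$.

For general fixed $(u,v)$, the function $B_F(\zeta_{s,t},\zeta_{u,v})$ of $(s,t)$ has eight terms. Only two can be singular along $t=\iota u$, namely

$$F(s,v)\Omega(u,t)+\phi(s,t)\phi(u,v)F(v,s)\Omega(t,u).$$

Hence, for $F\in\mathcal K$,

$$\lim_{t\to\iota u}\frac{B_F(\zeta_{s,t},\zeta_{u,v})}{\Omega(u,t)}=F(s,v)\,D(s,\iota u,v).\tag{2.9}$$

Let $\zeta_0=\sum_b\zeta_{u_b,v_b}$, summed over $\dim V$ general pairs, and define

$$\beta_j(s,t)=B_{F_j}(\zeta_{s,t},\zeta_0)\quad(j\le m),\qquad\beta_j(s,t)=\zeta_{s,t}(F_j)\quad(j>m).$$

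These functions are linearly independent. Indeed, a relation among them reads $B_F(\zeta_{s,t},\zeta_0)+\zeta_{s,t}(F')\equiv0$, with $F\in\mathcal K$ and $F'$ in the span of $F_{m+1},\dots,F_N$. Taking the limit (2.9) at $t=\iota u_b$ gives $F(\cdot,v_b)=0$ for each $b$, and so $F=0$. Then $F'\in\mathcal K$, and so $F'=0$.

Choose $N$ general points $(s_a,t_a)$, for which $\det\beta_j(s_a,t_a)\neq0$. Consider the allowed measures $\eta\zeta_0+\sum_aA_a\zeta_{s_a,t_a}$. By (2.5), the Jacobian of $(A_a)\mapsto(U(F_j))$ at $A=0$ is

$$(-\eta)^m\det\beta_j(s_a,t_a)+O(\eta^{m+1}).$$

It is non-zero for small $\eta\ne0$. So $U|_{V\otimes V}$ covers an open set of forms, and the type is (A).

*Case 2: $D\equiv0$.* Fixing $t$ shows that $\phi(s,v)=f(s)g(v)$. By (2.8) the product $fg$ is a constant $\epsilon=\pm1$, so $\phi(s,v)=\epsilon f(s)/f(v)$. The identity $D\equiv0$ now reads

$$\chi(t)f(\iota t)/f(t)=\epsilon .$$

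The gauge transform $\Omega\to\Omega/f(k)$, $\zeta\to f(k)\zeta$ therefore makes $\phi=\chi=\epsilon$. Then $\Omega-\epsilon\Omega^*$ has no pole on $k'=\iota k$ and is degenerate. Subtracting half of it is a Miura transform, after which $\Omega$ has symmetry $\epsilon$. Lemma 2.1 gives type (B) or (C).

The types exclude one another, because equivalence preserves both property (A) and the sign $\epsilon=\phi(s,s)$.

*Rational curves.* If the $L_i$ are rational functions, $X$ is rational by Lüroth's theorem. In type (A) take coordinates $k=x$, $k'=-y$ and $\omega=1/(k+k')$, and factorise each $\lambda_i$ into linear factors.

In types (B) and (C) choose the coordinate so that $\iota k=-k$. As $\lambda_i(k)\lambda_i(-k)$ is constant, $\lambda_i$ is a constant times a product of factors $(p+k)/(p-k)$. Modulo degenerate kernels we have $\Omega=h(k)/(k+k')$, with $h(-k)=\epsilon h(k)$. Every even rational function has the form $g(k)g(-k)$. A gauge factor $g(k)g(k')$, which respects the symmetry of the measure, thus brings $h$ to $1$ or to $k$. These are the CKP and BKP kernels modulo $\mathcal R$. ∎

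In [FN17] the symmetry of the measure was chosen to match that of the kernel. This choice is in fact forced: for the opposite one $D\equiv2$, and no new equation arises on any stencil.

### 2.4 The transform from a finite base point

From now on the data are those of the table, with any $d\ge3$. The kernel of the DLT is a sum along a lattice path, which is started at $-\infty$ in [FN17] to obtain solitons. We start it at the origin. For the zero seed the kernel is then $G_n$, and the DLT reads

$$\mathbf u_k+\iint\mathrm d\zeta(s,t)\,G_n(k,t)\,\mathbf u_s=\rho_n(k)\,\mathbf c_k,\qquad\mathbf c_k=(k^j)_{j\in\mathbb Z}.\tag{2.10}$$

Let $S=\{0,\infty,\pm p_1,\dots,\pm p_d\}$. The rational functions with poles in $S$ have the basis

$$f_{c,a}=(k-c)^{-a}\quad(c\neq\infty),\qquad f_{\infty,a}=k^{a-1},\qquad c\in S,\ a\ge1 .$$

A complex measure is *admissible* if it consists of countably many atoms with coordinates outside $S$, and all its moments $Z_{\alpha\beta}=\zeta(f_\alpha\otimes f_\beta)$ converge absolutely. Identifying a kernel $G=\sum G_{\alpha\beta}f_\alpha\otimes f_\beta$ with its finite matrix, we have

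$$\Delta_\zeta(G)=\det(1+Z\,{}^tG).$$

In particular $\Delta_\zeta(G_n)$ is the Fredholm determinant of (2.10).

In the AKP and CKP cases we set $\tau_\zeta(n)=\Delta_\zeta(G_n)$. In the BKP case both matrices are antisymmetric, and $\tau_\zeta(n)$ is the Pfaffian square root of $\Delta_\zeta(G_n)$, a polynomial in the moments with constant term 1.

**Lemma 2.3.** *The function $\tau_\zeta$ solves (1.1) in the AKP case and (1.2) in the BKP case.*

*Proof.* By (2.4), a soliton of small amplitude divided by its value at the origin is $\tau_U$. The equation at a given site is homogeneous in $\tau$ and polynomial in finitely many moments. By Lemma 2.1 it holds for all small moments of the right symmetry, and hence identically. ∎

The inverse problem needs two more lemmas. The first is a rational, two-variable form of Boas's theorem that every sequence is a moment sequence [Boa39].

**Lemma 2.4.** *Every complex array $Z$ is the moment array of an admissible measure. If $Z$ has symmetry $\epsilon$, the measure can be chosen with symmetry $\epsilon$.*

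*Proof.* Enumerate the basis as $f_1,f_2,\dots$, with $f_{c,a}$ before $f_{c,a+1}$. If $f_m=f_{c,a}$, then $f_j(z)/f_m(z)\to0$ as $z\to c$ for all $j<m$. Fix finite atomic measures $\nu_1,\dots,\nu_m$ dual to $f_1,\dots,f_m$ and put

$$\mu=\frac1{f_m(z)}\Big(\delta_z-\sum_{j<m}f_j(z)\nu_j\Big).$$

Then $\mu(f_j)=\delta_{jm}$ for $j\le m$. For $j<m$, the integral $\int|f_j|\,|\mathrm d\mu|$ tends to zero as $z\to c$.

Run through the pairs $(m,m')$ in order of increasing $m+m'$. At each step add $C\,\mu\otimes\mu'$, where $\mu,\mu'$ are as above for $m,m'$, and $C$ is the current error in the $(m,m')$ moment. This term has zero $(j,j')$ moment unless $j\ge m$ and $j'\ge m'$, so earlier moments are undisturbed.

Choose the factor with the larger index last. We can then make the absolute $(j,j')$ moments of the new term less than $2^{-m-m'}$ for all $j,j'<\max(m,m')$. For fixed $(j,j')$ this bound applies at all but finitely many steps, so the sum is admissible. Finally, symmetrise or antisymmetrise if required. ∎

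**Lemma 2.5.** *Let $G$ be a finite matrix with an invertible $r\times r$ submatrix $G_{IJ}$. Suppose that $G'$ vanishes in the rows $I$ and in the columns $J$, and that $G-G'$ has rank at most $r$. Then $\det(1+Z\,{}^tG)$ has degree at most $r$ in the entries of $Z_{IJ}$, and its part of degree $r$ is*

$$\det G_{IJ}\,\det Z_{IJ}\,\det(1+Z\,{}^tG').$$

*Proof.* By the Cauchy–Binet formula, $\det(1+Z\,{}^tG)=\sum_{|P|=|Q|}\det Z_{PQ}\det G_{PQ}$. Degree $r$ is attained only if $P\supset I$ and $Q\supset J$. List $I$ and $J$ first. The part of $\det Z_{PQ}$ of degree $r$ is then $\det Z_{IJ}\det Z_{P\setminus I,Q\setminus J}$.

The hypotheses say that $G'$ is the Schur complement of $G_{IJ}$ in $G$. Thus $\det G_{PQ}=\det G_{IJ}\det G'_{P\setminus I,Q\setminus J}$, and summing gives the claim. ∎

We call a function $\tau$ on $\mathbb Z^d$ *regular* if it vanishes nowhere and is normalised by $\tau(0)=1$.

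## 3 The lattice AKP equation

For a rational function $\rho$ with zeros and poles in $S$, put

$$G[\rho]=\frac{\rho(k)/\rho(-k')-1}{k+k'},\qquad\Theta[\rho]=\Delta_\zeta(G[\rho]).$$

Thus $\tau_\zeta(n)=\Theta[\rho_n]$. Constant factors in $\rho$ are immaterial.

**Lemma 3.1.** *The moment $Z_{(c,a),(c',b)}$ occurs in $\Theta[\rho]$ only if $\rho$ has a pole of order at least $a$ at $c$ and a zero of order at least $b$ at $-c'$. Suppose that the orders are exactly $a$ and $b$, and let $\rho^\flat$ be obtained by lowering both by one. Then $\Theta[\rho]$ is affine in this moment, with slope $\kappa\,\Theta[\rho^\flat]$ for a constant $\kappa\ne0$.*

*Proof.* The kernel $G[\rho]$ has no pole on $k+k'=0$, so the first claim follows from partial fractions in each variable.

Let $\kappa$ be its coefficient of $f_{c,a}\otimes f_{c',b}$. This is the product of the leading coefficients of $\rho(k)$ at $c$ and of $1/\rho(-k')$ at $c'$, divided by $c+c'$ when both points are finite. So $\kappa\neq0$. Moreover

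$$G[\rho]-G[\rho^\flat]=\frac{\rho^\flat(k)}{\rho^\flat(-k')}\,G[\rho/\rho^\flat]$$

has rank one, since $\rho/\rho^\flat$ has one zero and one pole. Apply Lemma 2.5 with $r=1$. ∎

We also need the well-known four-direction consequence of (1.1). Put $w_{ij}=(p_i-p_j)\tau_{ij}$ and let $H_{ijl}$ be the left side of (1.1). Then

$$w_{ij}H_{ilm}-w_{il}H_{ijm}+w_{im}H_{ijl}=\tau_i\,(w_{ij}w_{lm}-w_{il}w_{jm}+w_{im}w_{jl}).$$

Every regular solution therefore satisfies

$$w_{ij}w_{lm}-w_{il}w_{jm}+w_{im}w_{jl}=0.\tag{3.1}$$

So does every $\tau_\zeta$, because $\tau_i$ is then a non-zero polynomial in the moments.

**Theorem 3.1.** *A regular function on $\mathbb Z^d$ solves the lattice AKP equation if and only if it equals $\tau_\zeta$ for an admissible measure $\zeta$.*

*Proof.* One direction is Lemma 2.3. Let $\tau$ be a regular solution. By Lemma 2.4 it suffices to construct the moments.

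Put $p_0=\infty$ and $n_0=-(n_1+\dots+n_d)$, so that $n_i$ is the order of $\rho_n$ at $-p_i$ for $0\le i\le d$. Sites are now vectors in $\mathbb Z^{d+1}$ with sum zero, and the *height* of a site is the sum of its positive coordinates. Equations (1.1) and (3.1) take a common form. For any four indices in $\{0,\dots,d\}$ and any $\nu$ with sum $-2$, the three products

$$\tau(\nu+\mathbf e_i+\mathbf e_j)\,\tau(\nu+\mathbf e_l+\mathbf e_m),\tag{3.2}$$

one for each pairing of the indices, obey a linear relation with non-zero constant coefficients.

Write $Z(i,a;j,b)=Z_{(-p_i,a),(p_j,b)}$ for $i\ne j$. This moment occurs in $\tau_\zeta(n)$ only if $a\le-n_i$ and $b\le n_j$. For each $i$ fix an index $i^*\ne i$. Call a moment *active*, and attach a site to it, in the following cases:

$$\begin{aligned}&a=b:&&-a\mathbf e_i+a\mathbf e_j,\\&a>b,\ j\ne i^*:&&-a\mathbf e_i+b\mathbf e_j+(a-b)\mathbf e_{i^*},\\&a<b,\ i\ne j^*:&&-a\mathbf e_i+b\mathbf e_j-(b-a)\mathbf e_{j^*}.\end{aligned}$$

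Set all other moments to zero. The attached site has height $\max(a,b)$. Every other active moment occurring at that site comes strictly earlier in the lexicographic order of $(\max(a,b),\min(a,b))$. For instance, when $a>b$ the only possible exceptions are $Z(i,a;i^*,b')$ with $b'\le a-b$, and these are inactive.

Suppose that the active moments with $\max(a,b)<h$ have been chosen so that $\tau_\zeta=\tau$ at all heights below $h$. Later choices do not affect these values. Take the active moments with $\max(a,b)=h$ in the above order. At the attached site $n$, Lemma 3.1 gives the slope $\kappa\,\tau(n+\mathbf e_i-\mathbf e_j)\ne0$. Exactly one value of the moment therefore makes $\tau_\zeta(n)=\tau(n)$.

It remains to show that the equations, which both functions satisfy, determine the value at every other site $n$ of height $h$.

* Suppose that $n$ has two positive coordinates $j,l$ and two negative ones. Use (3.2) with these four indices and $\nu=n-\mathbf e_j-\mathbf e_l$. The other five sites have smaller height.
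* Suppose that $i$ is the only negative coordinate. As $n$ is not an attached site, it has two positive coordinates $j,l\neq i^*$. Use (3.2) with the indices $i,i^*,j,l$ and $\nu=n-\mathbf e_j-\mathbf e_l$. Three of the other sites have height $h-1$. The remaining two have height $h$, the same single negative coordinate, and a larger $i^*$ coordinate. Descending induction on $n_{i^*}\le h$ applies.
* The case of a single positive coordinate is the mirror image of the last one under $n\to-n$.

In each case we divide only by a value of $\tau$, which is non-zero. This completes the induction. ∎

The proof is constructive. Each active moment is found from one linear equation, so the active moments are spectral data which determine the solution and are determined by it.

## 4 The lattice BKP equation

In this case

$$G_n=\frac12\,\frac{k-k'}{k+k'}\,\big(\rho_n(k)\rho_n(k')-1\big).$$

The function $\rho_n$ has a pole of order $|n_i|$ at $\operatorname{sgn}(n_i)p_i$. Let $V_n$ be spanned by $1$ and by the $f_{c,a}$ with $a$ at most the order of the pole at $c$. Then $G_n$ is an antisymmetric element of $V_n\otimes V_n$, and $\dim V_n=|n|+1$, where $|n|=\sum|n_i|$. For finite $c$ we let the index $(c,0)$ stand for the basis element $1$.

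**Theorem 4.1.** *A regular function on $\mathbb Z^d$ solves the lattice BKP equation if and only if it equals $\tau_\zeta$ for an antisymmetric admissible measure $\zeta$.*

*Proof.* Again we need only construct the moments of a given regular solution $\tau$. To each site $n\ne0$ with at most two non-zero coordinates we attach a moment $Z_{\alpha\beta}=-Z_{\beta\alpha}$ and a site $n'$.

* If $\rho_n$ has two poles $c,c'$ of orders $a,b$, take $\alpha=(c,a)$ and $\beta=(c',b)$. Obtain $n'$ by lowering both orders by one.
* If $\rho_n$ has one pole $c$ of order $a$, take $\alpha=(c,a)$ and $\beta=(c,a-1)$. Obtain $n'$ by lowering the order to $\max(a-2,0)$.

All other moments are set to zero. The moment attached to $n$ occurs in $\tau_\zeta(m)$ only if $n$ lies in the box with opposite corners $0$ and $m$.

We check the hypotheses of Lemma 2.5 with $I=J=\{\alpha,\beta\}$. The matrix $G_{n'}$ vanishes in these rows and columns. The difference

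$$G_n-G_{n'}=\rho_{n'}(k)\rho_{n'}(k')\,G_{n-n'}$$

has rank at most two, because $G_{n-n'}$ is antisymmetric of size at most three.

The coefficient of $f_{c,a}(k)$ in $G_n$ is a non-zero multiple of $\frac{c-k'}{c+k'}\rho_n(k')$. In the first case this function has a pole of order exactly $b$ at $c'$. In the second it has a pole of order exactly $a-1$ at $c$, or is a non-zero constant if $a=1$. So $(G_n)_{\alpha\beta}\ne0$.

By Lemma 2.5, $\tau_\zeta(n)^2$ has degree at most two in $Z_{\alpha\beta}$, and the coefficient of $Z_{\alpha\beta}^2$ is $(G_n)_{\alpha\beta}^2\,\tau_\zeta(n')^2$. Hence $\tau_\zeta(n)$ is affine in $Z_{\alpha\beta}$, with slope $\pm(G_n)_{\alpha\beta}\,\tau_\zeta(n')$.

Now proceed by induction on $|n|$. If $n$ has at most two non-zero coordinates, the slope is non-zero, and we choose the attached moment to make $\tau_\zeta(n)=\tau(n)$. Otherwise $n$ is a vertex of an elementary cube whose other seven vertices are nearer to the origin. Equation (1.2) on that cube determines the value at $n$, since its coefficients and the value at the opposite vertex are non-zero. ∎

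For $d=3$, a factor $\prod_{i<j}c_{ij}^{n_in_j}$ in $\tau$ turns the coefficients of (1.1) or (1.2) into arbitrary non-zero constants. Theorems 3.1 and 4.1 therefore also cover the nowhere vanishing elliptic and finite-gap solutions. Up to that factor, they too come from the rational kernel and the zero seed.

## 5 The lattice CKP equation

Equation (1.3) is quadratic in each vertex value, so a solution involves a choice of root on every cube. The DLT makes these choices in a consistent way, which is recorded by the face variables

$$W_{ij}(n)=\Theta\Big[\rho_n\,\frac{p_j+k}{p_i-k}\Big],\qquad i\ne j.\tag{5.1}$$

We attach $W_{ij}(n)$ to the face spanned by $\mathbf e_i,\mathbf e_j$ at $n$. Its subscripts are labels, and its shifts are written $\mathrm T_lW_{ij}$. For a symmetric measure $\Theta[\rho(k)]=\Theta[1/\rho(-k)]$, and hence $W_{ij}=W_{ji}$.

The function $\Theta$ is the AKP $\tau$-function for the $2d$ parameters $\pm p_i$, so it obeys (3.1). Take the parameters $(p_i,p_j,-p_i,-p_j)$ at the site $\rho_n/((p_i-k)(p_j-k))$. Then take $(p_l,p_j,-p_l,-p_i)$ at the site $\rho_n/((p_l-k)(p_i-k))$. We obtain

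$$(p_i-p_j)^2\tau\tau_{ij}=(p_i+p_j)^2\tau_i\tau_j-4p_ip_jW_{ij}^2,\tag{5.2}$$

$$(p_l-p_i)(p_l-p_j)\,\tau\,\mathrm T_lW_{ij}=(p_l+p_i)(p_l+p_j)\tau_lW_{ij}-2p_l(p_i+p_j)W_{il}W_{jl}.\tag{5.3}$$

This is a parametrised form of the symmetric discrete Darboux system, and elimination of $W$ from that system gives (1.3) [Sch03, BS15].

**Lemma 5.1.** *Formula (5.1), and the system (5.2)–(5.3) for regular $\tau$, are invariant under each reflection $n_i\to-n_i$, $p_i\to-p_i$, with the values carried along with their vertices and faces.*

*Proof.* For (5.1) this is the identity

$$\rho_{n+\mathbf e_i}\,\frac{p_j+k}{-p_i-k}=-\rho_n\,\frac{p_j+k}{p_i-k}.$$

Reflecting (5.2), or reflecting (5.3) in the direction $l$, only rearranges its terms. The reflection of (5.3) in the direction $i$ is

$$(p_l+p_i)(p_l-p_j)\tau_i\,\mathrm T_lW_{ij}=(p_l-p_i)(p_l+p_j)\tau_{il}W_{ij}-2p_l(p_j-p_i)W_{il}\,\mathrm T_iW_{jl}.$$

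Multiply by $(p_l-p_i)\tau$ and eliminate $\mathrm T_lW_{ij}$, $\tau_{il}$ and $\mathrm T_iW_{jl}$ by (5.2)–(5.3). Both sides become

$$(p_l+p_i)\tau_i\big[(p_l+p_i)(p_l+p_j)\tau_lW_{ij}-2p_l(p_i+p_j)W_{il}W_{jl}\big].$$

The direction $j$ is treated in the same way. ∎

**Theorem 5.1.** *A regular function $\tau$ on $\mathbb Z^d$ equals $\tau_\zeta$ for a symmetric admissible measure $\zeta$ if and only if there are functions $W_{ij}=W_{ji}$ satisfying (5.2)–(5.3). The measure can be chosen to reproduce the given $W_{ij}$ through (5.1).*

*Proof.* Necessity was shown above. Conversely, let $(\tau,W)$ be given. The height of a vertex $n$ is now $|n|$. The height of a face is that of its *outer corner*, the vertex farthest from the origin.

To a site $n$ on a coordinate axis, where $\rho_n$ has one pole $c$ of order $a$, attach $Z_{(c,a),(c,a)}$. To a face in a coordinate plane, at whose outer corner $\rho_n$ has poles $c,c'$ of orders $a,b$, attach $Z_{(c,a),(c',b)}=Z_{(c',b),(c,a)}$. Set all other moments to zero. By Lemma 3.1, a moment attached at $n$ affects a vertex $m$, or a face with outer corner $m$, only if $n$ lies in the box between $0$ and $m$.

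We match the two solutions by induction on height, treating faces before vertices. By Lemma 5.1 we may assume that the vertex or outer corner $n$ has non-negative coordinates.

* For a face in the $(i,j)$ coordinate plane, the argument of $\Theta$ in (5.1) has a pole of order $n_i$ at $p_i$ and a zero of order $n_j$ at $-p_j$. Its pole at $p_j$ has order only $n_j-1$, so the transposed copy of the attached moment does not occur. By Lemma 3.1 the slope is $\kappa\,\tau(n-\mathbf e_i-\mathbf e_j)\ne0$, and we choose the moment to match $W_{ij}$.
* Any other $(i,j)$ face has $n_l>0$ for a third index $l$. Its value is determined from lower heights by (5.3).
* For a vertex on the $i$th axis, Lemma 3.1 gives the slope $\kappa\,\tau(n-\mathbf e_i)\ne0$, and we choose the moment to match $\tau(n)$.
* Any other vertex is the outer corner of a face, and its value is determined by (5.2).

Lemma 2.4 then provides the measure. ∎

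For $d=3$ the condition can be expressed through $\tau$ alone. Let $\sigma_{ij}=\sigma_{ji}=\sqrt{-1}\,q_{ij}$ for $(i,j)=(1,2),(2,3),(3,1)$, and put

$$\Gamma=\prod_{i<j}\sigma_{ij}^{2n_in_j},\qquad g^{(i)}=\sqrt{2p_i}\prod_{j\ne i}\sigma_{ij}^{n_j},\qquad z=\Gamma\tau,\qquad Y_{ij}=-\frac{\Gamma g^{(i)}g^{(j)}W_{ij}}{p_i+p_j}.$$

Then (1.3) becomes Kashaev's equation for $z$. Using $\sigma_{il}\sigma_{jl}=q_{li}q_{lj}$, the system (5.2)–(5.3) becomes

$$Y_{ij}^2=zz_{ij}+z_iz_j,\qquad z\,\mathrm T_lY_{ij}=z_lY_{ij}+Y_{il}Y_{jl}.$$

These are the K-hexahedron equations of [Lea19], whose remaining equation for $z_{123}$ follows from them.

At a vertex $v$, differentiate the Kashaev polynomial of each of the eight adjacent cubes with respect to the value opposite to $v$. Leaf calls a solution *coherent* if, at every $v$, the product of these derivatives over four alternate cubes equals the product over the other four. He proves [Lea19, Theorem 2.22] that a nowhere vanishing $z$ which extends to a K-hexahedron solution is a coherent solution. He also proves the converse when no $zz_{ij}+z_iz_j$ vanishes. Together with Theorem 5.1 this gives the following.

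**Corollary 5.1.** *Let $\tau$ be a regular solution of (1.3) on $\mathbb Z^3$ with $(p_i-p_j)^2\tau\tau_{ij}\ne(p_i+p_j)^2\tau_i\tau_j$ on every face. Then $\tau=\tau_\zeta$ for a symmetric admissible measure if and only if $\Gamma\tau$ is coherent.*

Coherence does not follow from Kashaev's equation [Lea19], so the extra condition in Theorem 5.1 cannot be dropped.

## 6 Soliton solution structure

On a finite set $B\subset\mathbb Z^d$ only finitely many moments matter. Choose integers $m_c\ge0$ so that the span $V$ of the $f_{c,a}$ with $a\le m_c$ satisfies $G_n\in V\otimes V$ for all $n\in B$. Put $N=\dim V$. For the box $|n_i|\le R$ with $R\ge1$, one can take $N\le3dR$ in all three cases.

**Theorem 6.1.** *Let $\tau$ be a regular solution of (1.1), of (1.2), or of (5.2)–(5.3). Let $k_1,\dots,k_{6N}$ be any distinct points outside $S$ with $k_a+k_b\ne0$. Then $\tau$ coincides on $B$ with the soliton solution given by (1.4), with $k'_a=k_a$, for some matrix $\mathbf A$. This matrix is antisymmetric for BKP and symmetric for CKP.*

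*Proof.* By Theorems 3.1, 4.1 and 5.1 we have $\tau=\tau_\zeta$. Let $Z$ be the $N\times N$ matrix of moments on $V$.

The kernel $\Omega$ defines a symmetric or antisymmetric form on the $6N$-dimensional space of measures on the points $k_a$. It is non-degenerate, by Cauchy's determinant formula or Schur's Pfaffian formula. The space $V$ consists of the polynomials of degree less than $N$ over a fixed denominator. Hence there are measures $\mu^0_\alpha$ on these points dual to the basis $f_\alpha$ of $V$.

The measures which annihilate $V$ and are $\Omega$-orthogonal to all $\mu^0_\alpha$ form a subspace of codimension at most $2N$. On this subspace $\Omega$ has rank at least $6N-4N=2N$. The subspace thus contains $N$ orthogonal hyperbolic planes, and realises every $N\times N$ Gram matrix with the symmetry of $\Omega$. Choose $\nu_\alpha$ in it with

$$\Omega(\nu_\alpha,\nu_\beta)=-\Omega(\mu^0_\alpha,\mu^0_\beta).$$

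The measures $\mu_\alpha=\mu^0_\alpha+\nu_\alpha$ are still dual to the $f_\alpha$, and $\Omega(\mu_\alpha,\mu_\beta)=0$.

Let $\boldsymbol\mu$ be the matrix with columns $\mu_\alpha$, and put $\mathbf A=\boldsymbol\mu Z\,{}^t\boldsymbol\mu$. Since $E^n\Omega=\Omega+G_n$, we have ${}^t\boldsymbol\mu\,\mathbf M\,\boldsymbol\mu={}^tG_n$ for $n\in B$. Therefore

$$\det(\mathbf I+\mathbf A\mathbf M)=\det(1+Z\,{}^tG_n).$$

In the BKP case the square roots also agree, since both are polynomials in $Z$ with constant term 1. ∎

Thus no finite set of values distinguishes one of these solutions from a soliton, even when the spectral parameters are fixed beforehand. Moreover, measures add when transforms are composed [FN17, Theorem 2.1]. Any two of these solutions of the same equation are therefore joined by a single DLT, whose measure is the difference of theirs.

Some questions remain open. Theorem 2.1 covers any number of components, but Theorem 2.2 classifies only linear reductions of scalar schemes. On curves of positive genus it gives the three types without identifying their equations with (1.1)–(1.3). Finally, the inverse problem divides by values of $\tau$, and we have not determined which solutions with zeros arise from the DLT.
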